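\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title{Analytic torsion and small eigenvalues\\ in families with several parameters}
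\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to bounded factors, the holomorphic analytic torsion and the
small eigenvalues of the Dolbeault Laplacians in a degenerating algebraic family
of projective manifolds with induced metrics. The base may have any dimension,
the limit fibres may have any singularities, and no positivity is required of
the hermitian coefficient bundle. After an alteration of the base, these
quantities are expressed through finitely many holomorphic functions and the
logarithms of the equations of the discriminant. In particular, the logarithm of
the torsion is a Weil function up to a $\log\log$ error.
\end{abstract}

\section{Introduction}

The holomorphic analytic torsion was defined by Ray and Singer \cite{RS}. For a
hermitian holomorphic vector bundle $E$ on a compact K\"ahler manifold $X$, it is
the number
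\[
 \tau(X,E)=\exp\Big(-\sum_q(-1)^q q\,\zeta_q'(0)\Big),
\]
where $\zeta_q$ is the spectral zeta function of the Dolbeault Laplacian on
$(0,q)$-forms with values in $E$. The Quillen metric on the determinant of the
cohomology is given by $\|\cdot\|_Q^2=\tau\,\|\cdot\|_{L^2}^2$. Its variation in
a smooth family is governed by the curvature and anomaly formulas of Bismut,
Gillet and Soul\'e \cite{BGS}.

Most families of interest have singular members. To identify the torsion as a
function on a moduli space one must know how it behaves near them, as in
\cite{Y04,FLY,EFM}. For families with one parameter there is an extensive theory.
The singularity of the Quillen metric was computed by Bismut and Bost \cite{BB}
and by Bismut \cite{B} for quadratic singularities, and by Yoshikawa \cite{Y07}
for arbitrary ones. To reach the torsion itself one also needs the $L^2$ metric.
Yoshikawa \cite{Y26} obtained the resulting expansion when the coefficient bundle
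is the canonical bundle twisted by a Nakano semipositive bundle. Concerning small
eigenvalues, Gromov \cite{G} studied the Laplacian on functions in semialgebraic
families, and Dai and Yoshikawa \cite{DY} found their exact order for one
parameter families of curves.

Moduli spaces usually have dimension greater than one, and information along
each curve does not give estimates that are uniform near a corner of the
boundary. For Hodge metrics such estimates are provided by the theorem of
Cattani, Kaplan and Schmid \cite{CKS}. But the cohomology of a general hermitian
bundle carries no variation of Hodge structure, and its harmonic representatives
are not given by holomorphic data.

The purpose of this paper is to solve the problem in several parameters, for
every coefficient bundle and up to bounded factors. Let $M$ be a projective
manifold with a K\"ahler metric, $E$ a hermitian holomorphic vector bundle on
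$M$, and $(X_s)_{s\in S}$ an algebraic family of subvarieties of $M$ whose
general member is smooth and connected. For instance, the $X_s$ may be the fibres
of a morphism $M\to S$. After an alteration of $S$ the family has a semistable
model, whose discriminant is locally contained in $\{s_1\cdots s_l=0\}$. We call
\emph{logarithmic sum} a finite sum of terms
\[
 \big|\log|s_1|\big|^{k_1}\cdots\big|\log|s_l|\big|^{k_l}\,|\varphi(s)|^2,
 \qquad k_i\in\NN,\quad \varphi\text{ holomorphic}.
\]
We prove (Theorem \ref{thm:main}) that, near every point of the base and on a
dense Zariski open set,
\[
 \tau(X_s,E)\asymp e^{w(s)}\,\frac{P(s)}{Q(s)}.
\]
Here $P$ and $Q$ are logarithmic sums, $w$ is a Weil function (Definition
\ref{def:weil}), and $\asymp$ means that each side is at most a constant times
the other. Moreover, only finitely many nonzero eigenvalues of the Laplacians can
approach zero, and each of them, truncated at $1$, is comparable to a quotient of
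two logarithmic sums.

The proof has three steps. The first one replaces the Dolbeault complex by a
finite dimensional complex of spaces of holomorphic sections. The comparison
holds with a single constant for all the submanifolds of $M$, so it is not
affected by the degeneration. The second step describes the $L^2$ norms on these
spaces. They are fibre integrals, of the kind expanded by Barlet \cite{Ba} in one
variable and by Takayama \cite{T} in several variables. What we need is a two
sided estimate that is uniform in the section, and we obtain it from a noetherian
argument. The third step shows that the logarithm of the Quillen metric is a Weil
function on a base of any dimension. We do not study whether the remaining
bounded factors have limits, and we do not treat $(p,q)$-forms with
$0<p<\dim X_s$.

The paper is organized as follows. In Section \ref{sec:model} we introduce
bounded equivalences of complexes and construct the finite dimensional model
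(Theorem \ref{thm:model}). In Section \ref{sec:norms} we estimate its metrics in
a semistable family (Proposition \ref{prop:norm}). Section \ref{sec:quillen}
deals with the Quillen metric (Theorem \ref{thm:quillen}). In Section
\ref{sec:main} we prove the main theorem. We deduce that $\log\tau$ is a Weil
function on $S$ up to a $\log\log$ term (Corollary \ref{cor:weil}), a criterion
for a logarithmic spectral gap (Corollary \ref{cor:gap}), and the definability of
the torsion up to a bounded factor (Corollary \ref{cor:tame}).

\section{Bounded equivalences and a finite model of the Dolbeault complex}
\label{sec:model}

In this section we compare the Dolbeault complex of a submanifold of $M$ with a
finite dimensional complex. Representing an object of the derived category by a
complex with hermitian metrics, and comparing two representatives through a cone,
is the method of \cite{BFL}. Here the complexes may have infinite dimension, and
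we keep track of the norm of a contraction of the cone.

\begin{definition}
A \emph{hermitian complex} is a bounded cochain complex of complex vector spaces
with inner products. The spaces need not be complete and the differential need
not be continuous. For $B\ge1$, a \emph{$B$-equivalence} between hermitian
complexes $C$ and $C'$ consists of chain maps $f\colon C\to C'$,
$g\colon C'\to C$ and homotopies $h,h'$, all of norm at most $B$, such that
\[
 1-gf=dh+hd,\qquad 1-fg=dh'+h'd.
\]
\end{definition}

The composition of two $B$-equivalences is a $2B^3$-equivalence.

Suppose that $C$ is finite dimensional, or is the complex of smooth Dolbeault
forms on a compact manifold. We denote by
$\lambda_{q,1}(C)\le\lambda_{q,2}(C)\le\cdots$ the nonzero eigenvalues of $d^*d$
on $C^q$, completed by $+\infty$ if there are finitely many. By the Hodge
decomposition and the min-max principle,
\begin{equation}\label{eq:minmax}
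 \lambda_{q,k}(C)=\min_W\ \max_{0\ne x\in W}\ \|dx\|^2/\|x\|^2,
\end{equation}
where $W$ runs over the $k$-dimensional subspaces of $C^q/\ker d$ with the
quotient norm. Likewise, the $L^2$ norm on $H^q(C)$, defined through harmonic
representatives, is the quotient norm. The next lemma is the argument of Gromov
and Shubin \cite{GS}.

\begin{lemma}\label{lem:GS}
Let $C$ and $C'$ be two such complexes, related by a $B$-equivalence. Then the
induced isomorphisms in cohomology have norm at most $B$, and
\[
 \min(1,\lambda_{q,k}(C'))\le 4B^4\min(1,\lambda_{q,k}(C))
\]
for all $q$ and $k$. The same holds with $C$ and $C'$ exchanged.
\end{lemma}

\begin{proof}
The first assertion is clear. The inequality is trivial unless
$\sigma=\lambda_{q,k}(C)^{1/2}$ is less than $1/(2B)$. In that case let $W$
realize the minimum in \eqref{eq:minmax}. For $x\in W$ we have $x-gfx=h\,dx$
modulo $\ker d$. Hence $\|gfx\|\ge\|x\|/2$ and $\|fx\|\ge\|x\|/(2B)$ in the
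quotient norms. Thus $f(W)$ has dimension $k$, and
$\|dfx\|\le B\sigma\|x\|\le2B^2\sigma\|fx\|$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $(T,d',d'')$ be a bounded double complex of inner product spaces, with
anticommuting differentials. Let $\kappa$ be a map of bidegree opposite to that
of $d'$ such that $d'\kappa+\kappa d'=1$. Assume that $\kappa$ and
$N=d''\kappa+\kappa d''$ have norm at most $B$, and that the total complex, with
the orthogonal sum metric, is the cone of a chain map $f$ of norm at most $B$.
Then $f$ is part of a $B'$-equivalence, where $B'$ depends only on $B$ and on the
range of the bidegrees.
\end{lemma}

\begin{proof}
For $d=d'+d''$ we have $d\kappa+\kappa d=1+N$, so $N$ commutes with $d$. The map
$N$ raises one degree and lowers the other, so it is nilpotent. Therefore
$\kappa(1+N)^{-1}$ is a contraction of the cone, with controlled norm. Write the
differential of the cone as $(x,y)\mapsto(-dx,fx+dy)$ and the contraction as
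$(x,y)\mapsto(ax+gy,bx+cy)$. Then $gd=dg$, $1-gf=-(da+ad)$ and $1-fg=dc+cd$.
\end{proof}

From now on $M$ is a projective manifold with a K\"ahler form $\omega$, and $E$
is a hermitian holomorphic vector bundle on $M$. Let $A$ be a very ample line
bundle with a metric of positive curvature. Choose $e+1$ sections of $A$ without
common zeros. Their Koszul complex gives an exact sequence of hermitian vector
bundles
\begin{equation}\label{eq:res}
 0\longrightarrow E^\vee\overset{\delta}{\longrightarrow}F^0
 \overset{\delta}{\longrightarrow}\cdots\overset{\delta}{\longrightarrow}F^e
 \longrightarrow0,\qquad
 F^j=E^\vee\otimes A^{j+1}\otimes\textstyle\bigwedge^{j+1}\CC^{e+1}.
\end{equation}
Taking for $A$ a sufficiently high power, we may and will assume that the
curvature of every $F^j$ is at least $\omega\otimes\mathrm{id}$ in the sense of
Nakano.

\begin{definition}
For a connected closed complex submanifold $X\subset M$, we denote by $V(X)$ the
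finite dimensional hermitian complex with terms $V^j(X)=H^0(X,K_X\otimes F^j)$,
differential $\delta$, and the $L^2$ inner products.
\end{definition}

The $L^2$ norm of a form of type $(\dim X,0)$ does not involve $\omega$. Hence
$V(X)$ is unchanged, isometrically, if we compute it on a smooth birational model
of $X$ that maps to $X$.

\begin{theorem}\label{thm:model}
There is a constant $B$ such that, for every connected closed complex submanifold
$X\subset M$, of any dimension $n$, the Dolbeault complex
$A^{n,\bullet}(X,E^\vee)$ with the induced metrics is $B$-equivalent to $V(X)$.
Up to sign, the equivalence induces the isomorphism in cohomology defined by the
resolution \eqref{eq:res}.
\end{theorem}

\begin{proof}
Let $T$ be the total complex of the spaces $A^{n,q}(X,F^j)$, $q,j\ge0$, with
differentials $\db$ and $(-1)^q\delta$. There are natural chain maps
\[
 A^{n,\bullet}(X,E^\vee)\longrightarrow T\longleftarrow V(X),
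\]
whose norms are bounded independently of $X$. We apply Lemma \ref{lem:cone} to
both.

Up to signs, the cone of the first map is obtained by adding the terms with
$j=-1$, where $F^{-1}=E^\vee$. Choose on $M$ a smooth contraction $\kappa_0$ of
\eqref{eq:res}, and put $d'=(-1)^q\delta$, $d''=\db$ and
$\kappa=(-1)^q\kappa_0$. Then $N$ is, up to sign, the exterior product with the
restriction to $X$ of the form $\db\kappa_0$. Restriction to a submanifold with
the induced metric does not increase the pointwise norm of a form. So $\kappa$
and $N$ are bounded independently of $X$.

The cone of the second map is obtained by adding the terms $V^j(X)$ in degree
$q=-1$. This time let $d'$ be $\db$, extended by the inclusion of $V^j(X)$ in
$A^{n,0}(X,F^j)$, and let $d''=(-1)^q\delta$. The lower bound on the curvature of
$F^j$ is inherited by its restriction to $X$. The Bochner--Kodaira--Nakano
inequality \cite[Ch.~VII]{D} gives
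\[
 \langle\Box u,u\rangle\ge q\,\|u\|^2\qquad\text{for }u\in A^{n,q}(X,F^j).
\]
Define $\kappa=\db^*\Box^{-1}$ for $q\ge1$, and let $\kappa$ be the orthogonal
projection onto $V^j(X)$ for $q=0$. Then $d'\kappa+\kappa d'=1$ and
$\|\kappa\|\le1$. Moreover $\|N\|\le2\sup_M|\delta|$. Composing the two
equivalences we obtain the theorem.
\end{proof}

\begin{remark}\label{rem:serre}
We write $\lambda_{q,k}(X,E)=\lambda_{q,k}(A^{0,\bullet}(X,E))$ for $0\le q<n$.
The nonzero spectrum of the Laplacian on $(0,q)$-forms is the union of the
sequences with indices $q$ and $q-1$. The Hodge star operator shows that
\[
 \lambda_{q,k}(X,E)=\lambda_{n-1-q,k}(A^{n,\bullet}(X,E^\vee)),
\]
and that Serre duality is an isometry for the $L^2$ metrics, up to a universal
constant. Thus statements about the coefficients $E$ and $K_X\otimes E^\vee$ are
equivalent.
\end{remark}

\section{$L^2$ norms of adjoint sections in a semistable family}
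\label{sec:norms}

We now let $X$ vary and describe the metrics of $V(X)$. Let $S$ be an irreducible
projective variety of dimension $m$. Let $\cX\subset M\times S$ be an irreducible
closed subvariety whose general fibre $X_s$ is smooth and connected, of dimension
$n\ge1$. The word \emph{general} always refers to a dense Zariski open set.

We use the semistable reduction theorem conjectured by Abramovich and Karu
\cite{AK} and proved by Adiprasito, Liu and Temkin \cite{ALT}.

\begin{theorem}\label{thm:ss}
There are a smooth projective variety $S'$, a generically finite surjective
morphism $\pi\colon S'\to S$, a simple normal crossings divisor $D\subset S'$,
and a smooth projective variety $Y$ with a birational morphism to the main
component of $\cX\times_SS'$, such that $g\colon Y\to S'$ has the following local
form. Let $s_1,\dots,s_m$ be coordinates centred at a point $0\in S'$, with
$D=\{s_1\cdots s_l=0\}$. At every point of $g^{-1}(0)$ there are coordinates
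$z_1,\dots,z_{n+m}$ in which
\begin{equation}\label{eq:ss}
 s_i=\prod_{j\in J_i}z_j,\qquad i=1,\dots,m.
\end{equation}
Here the sets $J_i$ are nonempty and disjoint, and have one element for $i>l$.
\end{theorem}

The coordinates on $S'$ may indeed be prescribed. For $i\le l$ a unit can be
absorbed into one of the $z_j$ with $j\in J_i$, and for $i>l$ the function $s_i$
can itself be taken as a coordinate on $Y$. The morphism $g$ is flat with reduced
fibres. For $s\in S'$ we write $X_s$ for $X_{\pi(s)}$, and we use the same letter
for a bundle on $M$ and its pull-back to $Y$.

Let $\mu\colon Y\to M\times S'$ be the natural map. By the
Grauert--Riemenschneider theorem, $R^q\mu_*K_Y=0$ for $q>0$. By Serre vanishing
we can therefore choose $A$ so ample that $R^qg_*(K_{Y/S'}\otimes F^j)=0$ for all
$q>0$ and all $j$. Then
\[
 \cV^j=g_*(K_{Y/S'}\otimes F^j)
\]
is a vector bundle whose formation commutes with base change, and the complex
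$(\cV^\bullet,\delta)$ represents $Rg_*(K_{Y/S'}\otimes E^\vee)$. For general $s$
the map $Y_s\to X_s$ is birational. Hence $\cV_s^\bullet$, with the $L^2$ norms
on $Y_s$, is isometric to $V(X_s)$.

\begin{definition}
Let $\Delta$ be a polydisc in coordinates as above, small enough that
$L_i=-\log|s_i|\ge1$ for $i\le l$. For $k\in\NN^l$ put $L^k=\prod L_i^{k_i}$ and
$|k|=\sum k_i$. A \emph{logarithmic sum} is a finite sum of functions
$L^k|\varphi|^2$, with $k\in\NN^l$ and $\varphi\in\cO(\Delta)$.
\end{definition}

Sums and products of logarithmic sums are logarithmic sums.

\begin{proposition}\label{prop:norm}
Let $\sigma_1,\dots,\sigma_r$ be a frame of $\cV^j$ near $0$. If $\Delta$ is
small enough, there are finitely many row vectors $\ell_\nu\in\cO(\Delta)^r$ and
exponents $k_\nu\in\NN^l$, with $|k_\nu|\le n$, such that
\[
 \Big\|\sum_bv_b\sigma_b\Big\|^2_{L^2(Y_s)}
 \asymp\sum_\nu L^{k_\nu}\,|\ell_\nu(s)v|^2
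\]
uniformly in $v\in\CC^r$ and $s\in\Delta\setminus D$. Moreover, both sides lie
between $c\,|v|^2$ and $C\,(1+\sum L_i)^n|v|^2$, for constants $c,C>0$.
\end{proposition}

\begin{proof}
Around a point of $g^{-1}(0)$ take a chart as in \eqref{eq:ss} on which $F^j$ is
trivial. After rescaling the coordinates $z$, the chart contains the closed
polydisc of radius $2$. The accompanying rescaling of the $s_i$ changes the $L_i$
by constants, which does not affect the statement. Let $\Pi$ be the open unit
polydisc of the chart. Since $g$ is proper, finitely many such $\Pi$ cover
$g^{-1}(\Delta)$ when $\Delta$ is small. So the left hand side is comparable to a
finite sum, over the charts and the components of $F^j$, of integrals
\[
 I(s,v)=\int_{\Pi\cap Y_s}|G(z)v|^2\,|\theta|^2 .
\]
Here $G$ is a row vector of functions holomorphic on the closed polydisc of
radius $2$, and
$\theta=dz_1\wedge\dots\wedge dz_{n+m}/ds_1\wedge\dots\wedge ds_m$. Let $J_0$ be
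the complement of $J_1\cup\dots\cup J_m$. On $Y_s$ the form $\theta$ is, up to
sign, the product of the $dz_p$ for $p\in J_0$ and of the $dz_p/z_p$ for all but
one index $p$ in each $J_i$.

We first diagonalize $I$. Call $a\in\NN^{n+m}$ \emph{reduced} if, for every
$i\ge1$, we have $a_p=0$ for some $p\in J_i$. By \eqref{eq:ss} and the Cauchy
estimates,
\begin{equation}\label{eq:cauchy}
 G(z)=\sum_{a\text{ reduced}}G_a(s)\,z^a,\qquad
 \sup_{|s_1|,\dots,|s_m|\le1}|G_a(s)|\le C\,2^{-|a|}.
\end{equation}
The group of rotations of the coordinates that fix all the $s_i$ preserves
$\Pi\cap Y_s$ and $|\theta|^2$. It acts on distinct reduced monomials by distinct
characters. Hence
\[
 I(s,v)=\sum_{a\text{ reduced}}I_a(s)\,|G_a(s)v|^2,\qquad
 I_a(s)=\int_{\Pi\cap Y_s}|z^a|^2|\theta|^2 .
\]

Next we estimate $I_a$. For $i\le l$, let $k_i(a)+1$ be the number of indices
$p\in J_i$ with $a_p=0$, and let $J_i^+$ be the set of the remaining indices of
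$J_i$. Then $|k(a)|\le n$. In the variables $x_p=-\log|z_p|$ the fibre is
described by $x_p>0$ and $\sum_{p\in J_i}x_p=L_i$. Integrating first over the
angles and over the variables with $a_p=0$, we find that $I_a(s)$ is a constant
times
\[
 \prod_{p\in J_0}\frac1{a_p+1}\ \prod_{i\le l}\ \int_{\RR_{>0}^{J_i^+}}
 \frac{\big(L_i-\sum x_p\big)_+^{k_i(a)}}{k_i(a)!}\,e^{-2\sum a_px_p}\,dx ,
\]
where the integrand vanishes for $\sum x_p>L_i$. Therefore
\begin{equation}\label{eq:Ia}
 c_a\,L^{k(a)}\le I_a(s)\le C\,L^{k(a)},
\end{equation}
with $c_a>0$ and with $C$ independent of $a$.

Now we pass to a finite sum. The exponent $k(a)$ takes finitely many values. For
each value $k$, choose a finite set $R_k$ of reduced exponents with $k(a)=k$ such
that the germs $G_b$, $b\in R_k$, generate the same submodule of $\cO_{S',0}^r$
as all the $G_a$ with $k(a)=k$. We use Cartan's theorem on division with bounds
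\cite[Ch.~II, \S D]{GR}: there is a fixed neighbourhood of $0$ on which every
bounded holomorphic vector on the unit polydisc, with germ in this submodule, is
a combination of the generators, with coefficients bounded by a fixed multiple of
its supremum. By \eqref{eq:cauchy}, on this neighbourhood
\[
 |G_a(s)v|^2\le C\,4^{-|a|}\sum_{b\in R_k}|G_b(s)v|^2\qquad\text{if }k(a)=k.
\]
Since $\sum_a4^{-|a|}$ converges, this inequality and \eqref{eq:Ia} give
\[
 I(s,v)\asymp\sum_k\sum_{b\in R_k}L^k\,|G_b(s)v|^2 .
\]
Adding over the charts and the components we obtain the first assertion.

The upper bound in the second assertion is clear. For the lower bound, suppose
that $\ell_\nu(0)v=0$ for all $\nu$. Then $G_a(0)v=0$ for all $a$, in every
chart, so $\sum v_b\sigma_b$ vanishes on the reduced fibre $g^{-1}(0)$. By base
change, $v=0$. Hence $\sum_\nu|\ell_\nu(s)v|^2\ge c\,|v|^2$ near $0$.
\end{proof}

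\section{Weil functions and the Quillen metric}\label{sec:quillen}

The aim of this section is to show that the Quillen metric has singularities of
algebraic type on a base of any dimension. The comparison with intersection
bundles that we use goes back to Deligne \cite{De}; see also \cite{E,EF}. We
normalize $dd^c$ by $dd^c\log|z|^2=\delta_0$.

\begin{definition}\label{def:weil}
A real function $w$, defined at the general points of an irreducible projective
variety $S$, is a \emph{Weil function} if there are a smooth projective variety
$S_1$ birational to $S$, a nonzero rational section $\ell$ of a hermitian line
bundle on $S_1$, and an integer $N\ge1$, such that $Nw-\log\|\ell\|^2$ is bounded
on a dense Zariski open set.
\end{definition}

Weil functions form a $\QQ$-vector space. If $v$ is a nonzero rational section of
a hermitian vector bundle, then $\log\|v\|$ is a Weil function, because $v$ spans
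a line subbundle on a suitable blow-up. Writing a line bundle as a difference of
very ample ones, we see that
\begin{equation}\label{eq:weil}
 e^{Nw}\asymp\sum_i|\varphi_i|^2\Big/\sum_j|\psi_j|^2
\end{equation}
at general points, for finitely many rational functions $\varphi_i,\psi_j$.

\begin{lemma}\label{lem:int}
Let $p\colon W\to S$ be a surjective morphism of irreducible projective
varieties, with $W$ smooth and with general fibre of dimension $d$. Let $\Theta$
be a polynomial with rational coefficients in the Chern forms of hermitian vector
bundles on $W$.
\begin{enumerate}
\item If $\Theta$ has type $(d+1,d+1)$, there is a Weil function $w$ that is
smooth and satisfies $dd^cw=p_*\Theta$ on a dense Zariski open set.
\item If $\Theta$ has type $(d,d)$ and $\ell$ is a nonzero rational section of a
hermitian line bundle $N_0$ on $W$, then
$s\mapsto\int_{W_s}\log\|\ell\|^2\,\Theta$ is a Weil function.
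\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\Theta$ is a product of first Chern forms. We recall three
properties of the Deligne pairing $\langle N_0,\dots,N_d\rangle$ of hermitian
line bundles, for a flat projective morphism of varieties. Its metric is
continuous \cite{M}. Where the base and the morphism are smooth, the metric is
smooth, with Chern form $p_*(c_1(N_0)\cdots c_1(N_d))$. For rational sections in
general position and general $s$,
\[
 \log\|\langle\ell_0,\dots,\ell_d\rangle\|^2
 =\log\|\langle\ell_1,\dots,\ell_d\rangle_{\dv\ell_0}\|^2
 +\int_{W_s}\log\|\ell_0\|^2\,c_1(N_1)\cdots c_1(N_d),
\]
where the first term on the right is absent if $d=0$; see \cite{De,E}. By the
flattening theorem, $W$ and the horizontal components of $\dv\ell_0$ have flat
strict transforms over a smooth modification of $S$. By continuity of the
metrics, the two logarithms of norms of pairings in this formula are Weil
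functions. Both assertions follow in this case.

In general, let $\rho\colon W'\to W$ be the fibre product of the flag bundles of
the vector bundles involved. A rational multiple $\Xi$ of a power of the Chern
form of a relatively ample line bundle satisfies $\rho_*\Xi=1$. By the theorem of
Bott and Chern, $\rho^*\Theta=\Theta'+dd^c\eta$, where $\Theta'$ is a rational
polynomial in first Chern forms and $\eta$ is smooth. We may replace $(W,\Theta)$
by $(W',\rho^*\Theta\wedge\Xi)$, and the term $\Theta'\wedge\Xi$ has been treated.
In (1) the other term contributes $dd^c$ of the function
$\int_{W'_s}\eta\wedge\Xi$. In (2), by the Poincar\'e--Lelong formula, it
contributes
\[
 \int_{W'_s\cap\dv\ell}\eta\wedge\Xi-\int_{W'_s}c_1(N_0)\wedge\eta\wedge\Xi .
\]
These are integrals of fixed smooth forms over cycles of bounded volume. So they
are bounded.
\end{proof}

We return to the family $f\colon\cX\to S$ of Section \ref{sec:norms}. Over the
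open set where $S$ and $f$ are smooth, we have the algebraic line bundle
$\det Rf_*E$. It carries the Quillen metric defined by the metric of $E$ and by
the restrictions of $\omega$ to the fibres.

\begin{theorem}\label{thm:quillen}
For every nonzero rational section $\sigma$ of $\det Rf_*E$, the function
$\log\|\sigma\|_Q^2$ is a Weil function on $S$.
\end{theorem}

\begin{proof}
By a \emph{model} we mean a smooth projective variety mapping to $\cX$,
isomorphically over a dense open subset of $S$. On a model that resolves the
Gauss map to the Grassmann bundle of $T_M$, the relative tangent bundle $T_f$
with the metric induced by $\omega$ extends to a hermitian vector bundle $T_1$.

Suppose first that $S$ is a smooth curve. Choose a model $Z$ and a K\"ahler
metric on $Z$, and let $\|\cdot\|_{Q,Z}$ be the Quillen metric that it defines.
Yoshikawa's theorem \cite[Thm.~1.1]{Y07} states that, in a coordinate $t$ centred
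at a critical value of $Z\to S$, the function $\log\|\sigma\|^2_{Q,Z}$ is a
rational multiple of $\log|t|^2$ plus a continuous function. Hence it is a Weil
function.

On a model $Z'$ dominating $Z$, the two metrics on $T_f$ extend to hermitian
bundles $T_1$ and $T_2$. Over a dense open subset of $S$ consider the map from
$Z'\times\PP^1$ to the Grassmann bundle of $T_1\oplus T_2$ given by
\[
 (x,[a:b])\longmapsto\{(av,bv)\mid v\in T_{f,x}\}.
\]
Let $W$ be a smooth projective variety that resolves this map, and let $\mathcal
T$ be the tautological hermitian bundle on $W$. It restricts to $T_1$ for $b=0$
and to $T_2$ for $a=0$. The form $\int_{\PP^1}\log|b/a|^2\Td(\mathcal T)$ is
functorial, and by symmetry it vanishes when the two metrics agree. So it
represents, up to sign, their Bott--Chern class for the Todd genus. The anomaly
formula \cite{BGS} gives
\[
 \log\|\sigma\|_Q^2-\log\|\sigma\|_{Q,Z}^2
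 =\pm\int_{W_s}\log|b/a|^2\,\Td(\mathcal T)\ch(E).
\]
This is a Weil function by Lemma \ref{lem:int}. The theorem is thus proved for
curves.

Now let $S$ be arbitrary. The curvature formula \cite{BGS} expresses
$dd^c\log\|\sigma\|_Q^2$, up to sign, as the fibre integral of the component of
type $(n+1,n+1)$ of $\Td(T_1)\ch(E)$. By Lemma \ref{lem:int} there is a Weil
function $w$ such that
\[
 u=\log\|\sigma\|_Q^2-w
\]
is pluriharmonic on a smooth dense Zariski open set $U$. We shrink $U$ so that
the bound in Definition \ref{def:weil} holds for $w$ on all of $U$. By the case
of curves, the restriction of $u$ to any irreducible algebraic curve in $U$ is a
Weil function.

Choose a smooth projective compactification of $U$ with simple normal crossings
boundary. In algebraic local coordinates $t_1,\dots,t_m$ in which the boundary is
$t_1\cdots t_c=0$, we can write
\[
 u=\sum_{i\le c}q_i\log|t_i|^2+\operatorname{Re}h,
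\]
with $q_i\in\RR$ and $h$ holomorphic on the complement of the boundary in a
polydisc. Fix $i\le c$, and fix the values of the other coordinates so that the
resulting punctured disc lies in $U$. This disc is contained in an algebraic
curve. On it $u=q\log|t_i|^2+O(1)$ with $q\in\QQ$. Averaging over circles gives
$q_i=q$. Then $\operatorname{Re}h$ is bounded near the puncture, so $h$ extends
across it. As this holds for all these discs, the Laurent series of $h$ has no
negative exponents.

Thus $u-\sum q_i\log|t_i|^2$ is locally bounded and the $q_i$ are rational. In
other words, $u$ is a Weil function for a $\QQ$-divisor supported on the
boundary. Hence so is $u+w$, for another divisor.
\end{proof}

\section{The singularities of the torsion and of the small eigenvalues}
\label{sec:main}

We keep the notation of Section \ref{sec:norms} and combine the preceding
results. Let $r_j$ be the generic rank of $\delta^j\colon\cV^j\to\cV^{j+1}$.

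\begin{theorem}\label{thm:main}
There are a dense Zariski open set $U\subset S'\setminus D$, a Weil function $w$
on $S'$ and a constant $c>0$ with the following property. Every point of $S'$ is
the centre of a polydisc $\Delta$ on which there are logarithmic sums $P$, $Q$,
$P_{q,k}$ and $Q_{q,k}$ such that, uniformly for $s\in\Delta\cap U$ and for
$0\le q<n$:
\begin{enumerate}
\item $\tau(X_s,E)\asymp e^{w(s)}P(s)/Q(s)$;
\item $\min(1,\lambda_{q,k}(X_s,E))\asymp P_{q,k}(s)/Q_{q,k}(s)$ if
$k\le r_{n-1-q}$;
\item $\lambda_{q,k}(X_s,E)\ge c$ if $k>r_{n-1-q}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $U$ so that, over $U$, the family $(X_s)$ is smooth, $\cV_s^\bullet$ is
isometric to $V(X_s)$, and each $\delta^j$ has rank $r_j$. By Theorem
\ref{thm:model}, Lemma \ref{lem:GS} and Remark \ref{rem:serre},
\begin{equation}\label{eq:compare}
 \min(1,\lambda_{q,k}(X_s,E))\asymp\min(1,\lambda_{n-1-q,k}(\cV^\bullet_s)).
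\end{equation}
This proves (3).

Choose algebraic frames of the $\cV^j$ near the given point, and regard
$\delta^j$ as a holomorphic matrix. Let $B_j(s)$ be the matrix with rows
$L^{k_\nu/2}\ell_\nu(s)$ provided by Proposition \ref{prop:norm} for $\cV^j$. If
we replace the $L^2$ norm on $\cV_s^j$ by $|B_j(s)v|$, the eigenvalues and the
norms in cohomology change by bounded factors. Define functions $R_{j,p}$ by the
polynomial identity
\[
 \det\Big(B_j^*B_j+t\,(B_{j+1}\delta^j)^*(B_{j+1}\delta^j)\Big)
 =\sum_pt^pR_{j,p}.
\]
Apply the Cauchy--Binet formula to the matrix obtained by stacking $B_j$ and
$\sqrt t\,B_{j+1}\delta^j$. It shows that each $R_{j,p}$ is a logarithmic sum.

The function $R_{j,0}$ is the Gram determinant of the frame. The quotient
$R_{j,p}/R_{j,0}$ is the $p$-th elementary symmetric function of the nonzero
eigenvalues $\mu_1\ge\dots\ge\mu_{r_j}$ of $\delta^*\delta$ on $\cV^j_s$, the
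adjoint being taken for the new norms. This symmetric function is comparable to
$\mu_1\cdots\mu_p$. Therefore
\[
 \mu_p\asymp R_{j,p}/R_{j,p-1}\qquad(1\le p\le r_j).
\]
The $\mu_p$ are bounded above, because $\delta$ comes from a morphism of
hermitian bundles on the compact manifold $M$. Together with \eqref{eq:compare},
this proves (2).

Let $\sigma_0$ be the frame of
$\det\cV^\bullet=\bigotimes_j(\det\cV^j)^{(-1)^j}$ given by the chosen frames.
We view $\sigma_0(s)$ in the determinant of the cohomology of $\cV_s^\bullet$.
Its squared norm there is its squared norm in $\det\cV_s^\bullet$, multiplied by
the alternating product over $j$ of the numbers $\mu_1\cdots\mu_{r_j}$. By
Theorem \ref{thm:model} and Lemma \ref{lem:GS}, the $L^2$ metric on the
determinant of $H^\bullet(X_s,K_{X_s}\otimes E^\vee)$ thus satisfies
\begin{equation}\label{eq:L2}
 \|\sigma_0\|^2_{L^2}\asymp\prod_jR_{j,r_j}^{\,(-1)^j}.
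\end{equation}
Put $\varepsilon=(-1)^{n+1}$. Over $U$, Serre duality is an algebraic isomorphism
$\det Rf_*E\simeq(\det\cV^\bullet)^{\varepsilon}$ that preserves the $L^2$
metrics up to a constant. Fix a nonzero rational section $\sigma$ of
$\det\cV^\bullet$, and remove its divisor from $U$. By Theorem
\ref{thm:quillen}, applied to the family over $S'$, the function
$w=\log\|\sigma^\varepsilon\|_Q^2$ is a Weil function. On $\Delta$ we have
$\sigma=\varphi\sigma_0$ with $\varphi$ rational. Hence
\[
 \tau(X_s,E)=\frac{\|\sigma^\varepsilon\|_Q^2}{\|\sigma^\varepsilon\|_{L^2}^2}
 \asymp e^{w}\Big(|\varphi|^2\prod_jR_{j,r_j}^{\,(-1)^j}\Big)^{-\varepsilon},
\]
which proves (1).
\end{proof}

If we neglect the powers of the logarithms, the result becomes global and the
alteration is no longer needed. Choose an effective Cartier divisor on $S$ whose
support contains $\pi(D)$. Let $\xi$ be its canonical section, with a continuous
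metric, and put $\Lambda=2+\big|\log\|\xi\|\big|$. Locally on $S'$ we have
$L_i\le C\,\Lambda\circ\pi$.

\begin{corollary}\label{cor:weil}
There is a Weil function $w_\tau$ on $S$ such that, for general $s$,
\[
 \log\tau(X_s,E)=w_\tau(s)+O(\log\Lambda(s)).
\]
The same holds for each function $\log\min(1,\lambda_{q,k}(X_s,E))$.
\end{corollary}

\begin{proof}
Choose smooth hermitian metrics on the bundles $\cV^j$. By Proposition
\ref{prop:norm}, they differ from the $L^2$ metrics by factors between $c$ and
$C(\Lambda\circ\pi)^n$. For the smooth metrics we have
$\mu_1\cdots\mu_p\asymp\|\bigwedge^p\delta^j\|^2$. The functions
$\log\|\bigwedge^p\delta^j\|$, for $p\le r_j$, and $\log\|\sigma\|$ are Weil
functions on $S'$. The proof of Theorem \ref{thm:main} now gives the assertions
on $S'$. To descend to $S$ we average over the general fibres of $\pi$. The
average of a Weil function is a Weil function, by Lemma \ref{lem:int}~(2) with
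$d=0$.
\end{proof}

\begin{corollary}\label{cor:gap}
If the sheaves $R^jg_*(K_{Y/S'}\otimes E^\vee)$ are locally free for all $j$,
then
\[
 \lambda_{q,1}(X_s,E)\ge c\,\Lambda(s)^{-n}
\]
for all $q$ and general $s$. This is the case for $E=\cO_M$. Otherwise there are
an index $q$ and a holomorphic arc $t\mapsto s(t)$ in $S'$, contained in $U$ for
$t\ne0$, along which $\lambda_{q,1}=O\big(|t|^2\,|\log|t||^n\big)$.
\end{corollary}

\begin{proof}
The cohomology sheaves of $\cV^\bullet$ are all locally free if and only if all
the $\delta^j$ have constant rank. In that case their nonzero singular values for
the smooth metrics are bounded below. We conclude by \eqref{eq:compare} and the
comparison of metrics in the previous proof. For $E=\cO_M$ the local freeness is
a theorem of Koll\'ar \cite[Thm.~2.6]{K}, since $g$ is smooth outside a normal
crossings divisor.

Suppose that the rank of $\delta^j$ drops at some point. Then $j<n$, because the
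fibres of $\cV^\bullet$ are exact in degrees greater than $n$. Take an arc
through this point that lies in $U$ for $t\ne0$. By the Smith normal form, the
least nonzero singular value of $\delta^j$ for the smooth metrics is $O(|t|)$
along the arc. The same comparison gives the last assertion, with $q=n-1-j$.
\end{proof}

The theorem can be applied again to the subfamily that was discarded. This yields
a statement about all the smooth members.

\begin{corollary}\label{cor:tame}
Let $H$ be a quasi-projective variety, and let $\cX\subset M\times H$ be a closed
subscheme that is smooth over $H$, with connected fibres of dimension $n$. Then
each of the functions $\tau(X_s,E)$ and $\min(1,\lambda_{q,k}(X_s,E))$ is
comparable, on the whole of $H$, to a function definable in the o-minimal
structure $\RR_{\mathrm{an},\exp}$.
\end{corollary}

\begin{proof}
We may assume that $H$ is irreducible, and take for $S$ a projective closure.
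Cover $S'$ by finitely many polydiscs that are relatively compact in those of
Theorem \ref{thm:main}. On them the logarithmic sums are definable. By
\eqref{eq:weil}, $e^w$ is comparable to a semialgebraic function at general
points. Composing with a semialgebraic section of $\pi$, we obtain the assertion
on a dense Zariski open subset of $H$. Its complement is treated by induction on
the dimension.
\end{proof}

\begin{remark}
In one variable, a nonzero logarithmic sum is comparable near the origin to a
single term $|s|^{2a}|\log|s||^k$. In several variables the sums cannot be
reduced to single terms, even on the sectors $L_1\ge\dots\ge L_l$ that appear in
the norm estimates of \cite{CKS}. The following example shows this.
\end{remark}

\begin{example}
Let $T$ be an elliptic curve with a flat metric, $T^\vee$ its dual, and
$M=\PP^2\times T\times T^\vee$ with a product metric. Let $E$ be the pull-back of
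the Poincar\'e bundle, with a metric that is flat on each curve $T\times\{a\}$.
Let $C_b$ be the conic $xy=bz^2$, and put $X_{a,b}=C_b\times T\times\{a\}$. For
$a$ near the origin, the least eigenvalue on $T\times\{a\}$ is comparable to
$|a|^2$ and the others are bounded below. The first nonzero eigenvalue of $C_b$
is comparable to $1/L_b$, where $L_b=-\log|b|$; see \cite{DY}. Hence, for small
nonzero $a$ and $b$,
\[
 \lambda_{0,2}(X_{a,b},E)\asymp|a|^2+\frac1{L_b}=\frac{1+L_b|a|^2}{L_b}.
\]
Put $L_a=-\log|a|$. On the sector $L_b\ge L_a$ this function is not comparable to
a monomial in $|a|$, $|b|$, $L_a$ and $L_b$. Indeed, letting $b\to0$ with $a$
fixed shows that the monomial would be $|a|^2$, whereas for $|a|=|b|$ the
function is comparable to $1/L_a$.
\end{example}

\end{document}
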